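\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{A linear bound for $k$-ordered Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Osthus and Young proved that a digraph of order $n\ge Ck^9$ and minimum semi-degree at least $\lceil (n+k)/2\rceil-1$ has a Hamilton cycle through any $k$ given vertices in any given order. We show that $n\ge 9k$ suffices, and that $n\ge (7/2+o(1))k$ suffices when $k$ is large. The statement is false for $n=3k-4$. This confirms a conjecture of K\"uhn and Osthus on ordered cycles. We also prove, with no restriction on $n$, that under this degree condition a longest cycle through the given vertices in the given order is Hamiltonian.
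\end{abstract}
\maketitle

\section{Introduction}

Ghouila-Houri~\cite{GH} extended Dirac's theorem to digraphs: a digraph $D$ of order $n$ is Hamiltonian if its \emph{minimum semi-degree} $\delta^0(D):=\min\{\delta^+(D),\delta^-(D)\}$ is at least $n/2$. With a larger degree one can also prescribe the order in which the cycle visits certain vertices. Given a sequence $S=(s_1,\dots,s_k)$ of distinct vertices, an \emph{$S$-cycle} is a cycle which visits them in this order. A graph or digraph is \emph{$k$-ordered} if it has an $S$-cycle for every such $S$, and \emph{$k$-ordered Hamiltonian} if this cycle can always be chosen to be spanning.

For graphs, these notions were first studied by Ng and Schultz~\cite{NS}. Kierstead, S\'ark\"ozy and Selkow~\cite{KSS} found the optimal minimum degree, $\lceil n/2\rceil+\lfloor k/2\rfloor-1$, for $n\ge 11k-3$. It follows from work of Kostochka and Yu~\cite{KY} that minimum degree $(n+k)/2-1$ suffices for $n\ge 5k+6$. Faudree et al.~\cite{F} considered larger values of $k$.

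For digraphs, K\"uhn and Osthus~\cite{KO} showed that the condition
\begin{equation}\label{eq:deg}
\delta^0(D)\ge \lceil (n+k)/2\rceil-1
\end{equation}
makes $D$ $k$-ordered when $n\ge 200k^3$, and that it cannot be weakened for any $n\ge 2k$. They conjectured that the bound on $n$ can be made linear in $k$ \cite[Section~2]{KO}. K\"uhn, Osthus and Young~\cite{KOY} then proved that \eqref{eq:deg} makes $D$ $k$-ordered Hamiltonian when $n\ge Ck^9$. Ferrara, Jacobson and Pfender~\cite{FJP} extended the result of~\cite{KO} to subdivisions of arbitrary digraphs, again for large $n$. More recently, Cheng, Wang and Yan~\cite{CWY} obtained spanning subdivisions with $k$ paths of prescribed lengths for $n\ge Ck$, under the stronger condition $\delta^0(D)\ge n/2+k$. Our main result is a linear bound on $n$ under the optimal condition~\eqref{eq:deg}.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is an integer $n_0=n_0(\eps)$ with the following property. Let $k\ge 3$ and let $D$ be a digraph of order $n$ with $\delta^0(D)\ge \lceil (n+k)/2\rceil-1$. Suppose that
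\begin{enumerate}
\item[(i)] $n\ge 9k$, or
\item[(ii)] $n\ge (7/2+\eps)k$ and $n\ge n_0$.
\end{enumerate}
Then $D$ is $k$-ordered Hamiltonian.
\end{thm}

In particular, the conjecture from~\cite{KO} is true. Applied to symmetric digraphs, part~(ii) also improves the range $n\ge 5k+6$ quoted above for graphs when $k$ is large.

The constant $7/2$ cannot be replaced by one smaller than $3$, for the same reason as in the undirected case (compare~\cite{F}). Let $k\ge 4$ and take the complete digraph on $\{s_1,\dots,s_k\}\cup A\cup B\cup X$, where $|A|=|B|=k-3$ and $|X|=2$. Delete all the edges $s_is_{i+1}$, where $s_{k+1}:=s_1$. For odd $i$ delete the edges from $s_i$ to $B$ and from $A$ to $s_{i+1}$. For even $i$ do the same with $A$ and $B$ interchanged. Every vertex loses at most $k-2$ outneighbours and at most $k-2$ inneighbours, so \eqref{eq:deg} holds with $n=3k-4$. Between $s_i$ and $s_{i+1}$ an $S$-cycle needs a vertex of $X$ or two vertices of $A\cup B$. Since $|A\cup B|<2(k-2)$, there is no $S$-cycle. Thus the best asymptotic constant lies between $3$ and $7/2$. We suspect that it is $3$, but have not been able to prove this.

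A digraph is \emph{Hamiltonian $k$-linked} if for all distinct vertices $x_1,\dots,x_k$, $y_1,\dots,y_k$ its vertex set can be partitioned into $k$ paths, the $i$th of which runs from $x_i$ to $y_i$.

\begin{cor}\label{cor:linked}
Let $k\ge 3$ and let $D$ be a digraph of order $n$ with $\delta^0(D)\ge\lceil n/2\rceil+k-1$. If $n\ge 10k$, or if $n\ge (9/2+\eps)k$ and $n$ is large in terms of $\eps>0$, then $D$ is Hamiltonian $k$-linked.
\end{cor}

The deduction is the one used in~\cite{KOY}. For each $i$ (modulo $k$), merge $y_{i-1}$ and $x_i$ into a vertex $s_i$ which keeps the incoming edges of $y_{i-1}$ and the outgoing edges of $x_i$, and delete any loops. The order drops by $k$ and every in- and outdegree drops by at most $k$. So Theorem~\ref{thm:main} applies, and a Hamiltonian $S$-cycle gives the required paths.

As in \cite{KSS,KOY}, we first find some $S$-cycle and then consider a longest one. The second step turns out to need no assumption on $n$.

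\begin{thm}\label{thm:extend}
Let $k\ge 3$, let $D$ be a digraph of order $n$ satisfying~\eqref{eq:deg} and let $S$ be a sequence of $k$ distinct vertices. If $D$ has an $S$-cycle, then it has a Hamiltonian $S$-cycle.
\end{thm}

The proof of Theorem~\ref{thm:extend} starts from the properties of a longest $S$-cycle found in~\cite{KOY}, and replaces the case analysis of that paper by a single double count. To find an $S$-cycle in the first place, we choose the neighbours of $s_i$ and $s_{i+1}$ on the path between them first, and join them by a further vertex afterwards. A rerouting argument shows that this can be done when $n\ge 9k$. For smaller $n$ we use a random partition to find almost all of the $k$ paths, and obtain the remaining ones by local exchanges.

\section{Notation and tools}

Digraphs have no loops and no parallel edges, but may have cycles of length two. All paths and cycles are directed, and a path may consist of one vertex. We often identify a path with its vertex set. We write $N^+(x)$ and $N^-(x)$ for the out- and inneighbourhood of $x$, and $xCy$ for the subpath of a cycle $C$ from $x$ to $y$. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$ otherwise.

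We use the following theorem of Overbeck-Larisch~\cite{OL}.

\begin{thm}\label{thm:OL}
Let $H$ be a digraph in which $d^+(x)+d^-(y)\ge |H|+1$ for all distinct $x,y$ with $xy\notin E(H)$. Then $H$ has a Hamilton path from any vertex to any other vertex.
\end{thm}

We also need a consequence of Hoeffding's inequality~\cite{H}: a sum of at most $n$ independent indicator variables differs from its mean by more than $n^{2/3}$ with probability at most $2\exp(-2n^{1/3})$.

For the rest of the paper, fix $k\ge3$, a digraph $D$ of order $n$ satisfying~\eqref{eq:deg} and a sequence $S=(s_1,\dots,s_k)$. Put $R:=V(D)\setminus S$ and $m:=|R|=n-k$. Let $I$ be the set of indices $i$ for which $s_is_{i+1}$ is not an edge. For $i\in I$ put
\[
A_i:=N^+(s_i)\cap R,\qquad B_i:=N^-(s_{i+1})\cap R,\qquad X_i:=A_i\cap B_i.
\]
We call the sets $A_i$ and $B_i$ \emph{sides}. As $s_i$ has at most $k-2$ outneighbours in $S$ and $s_{i+1}$ has at most $k-2$ inneighbours in $S$, we have
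\begin{equation}\label{eq:sides}
|A_i|,|B_i|\ge m/2+1\qquad\text{and hence}\qquad |R\setminus(A_i\cup B_i)|<|X_i|.
\end{equation}
An \emph{$i$-path} is a path in $D[R]$ on at most three vertices which starts in $A_i$ and ends in $B_i$. It is \emph{long} if it has three vertices and \emph{short} otherwise. A \emph{linkage} is a family $\cP=(P_i)_{i\in L}$ of disjoint paths, where $L\subseteq I$ and $P_i$ is an $i$-path. The indices in $L$ are \emph{linked}, and we put $P_i:=\emptyset$ for the other indices in $I$. The vertices in $R\setminus V(\cP)$ are \emph{free}. A linkage is \emph{complete} if $L=I$. A complete linkage yields an $S$-cycle.

\section{Preliminary results}

This section contains the lemmas needed to find a complete linkage. Each $i$-path will be built from a \emph{frame} $\phi$ for $i$ and one \emph{connector} from a set $\Gamma(\phi)$. The four kinds of frames are listed below, together with a number $\lambda_j(\phi)$ defined for every $j\in I$.
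\[
\begin{array}{l|l|l}
\text{frame $\phi$ for $i$}&\Gamma(\phi)&\lambda_j(\phi)\\ \hline
\text{the empty frame}&X_i&0\\
\text{a left frame }u\in A_i&N^+(u)\cap B_i&[u\notin B_j]\\
\text{a right frame }v\in B_i&A_i\cap N^-(v)&[v\notin A_j]\\
\text{a pair }(u,v)\in A_i\times B_i&N^+(u)\cap N^-(v)\cap R&[u\notin B_j]+[v\notin A_j]
\end{array}
\]
In this section a \emph{pair} is always an ordered pair of distinct vertices of $R$. It \emph{serves} $i$ if it is a frame for $i$. The \emph{reverse} of $\pi=(u,v)$ is $\bar\pi:=(v,u)$. Note that $\bar\pi$ serves $j$ if and only if $\lambda_j(\pi)=0$. For $J\subseteq I$ put $\lambda_J:=\sum_{j\in J}\lambda_j$.

Our first lemma is a version of the count of common neighbours in~\cite{KO}.

\begin{lemma}\label{lem:count}
Every frame $\phi$ satisfies $|\Gamma(\phi)|\ge\lambda_I(\phi)-2$. Moreover, $|\Gamma(\phi)|\ge\lambda_I(\phi)$ unless $\phi$ is a pair $(u,v)$ with $uv\in E(D)$.
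\end{lemma}

\begin{proof}
Let $u,v\in R$, $a:=\sum_{j\in I}[u\notin B_j]$ and $b:=\sum_{j\in I}[v\notin A_j]$. The vertex $u$ has at most $k-a$ outneighbours in $S$, and so at least $m/2-1+a$ in $R$. Similarly, $v$ has at least $m/2-1+b$ inneighbours in $R$. The bounds follow from this and \eqref{eq:sides} by inclusion--exclusion in $R$. For a pair with $uv\notin E(D)$ we use that both neighbourhoods avoid $u$ and $v$.
\end{proof}

If a frame has a small value of $\lambda_J$, then its vertices can be used in the opposite direction for another index.

\begin{lemma}\label{lem:choice}
Let $i\in K\subseteq J\subseteq I$.
\begin{enumerate}
\item[(i)] Let $z\in A_i\cup B_i$ lie in no $X_j$ with $j\in J$. Then $z$ is a left or right frame $\phi$ for an index in $K$ with $\lambda_J(\phi)\ge|K|$, or else $|K|>|J|/2$ and $z\in A_j\cap B_{j'}$ for some $j,j'\in K$.
\item[(ii)] Let $\pi$ serve $i$ and avoid every $X_j$ with $j\in K$. Then some $\phi\in\{\pi,\bar\pi\}$ serves an index in $K$ and satisfies $\lambda_K(\phi)\ge|K|$.
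\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assume by symmetry that $z\in A_i$. If $z$ lies in no $B_j$ with $j\in K$, take the left frame $z$. Otherwise $z$ is also a right frame for an index in $K$. The values of $\lambda_J$ on these two frames sum to at least $|J|$, so one of them is as required if $|K|\le|J|/2$.

For (ii), suppose that $\lambda_K(\pi)<|K|$. Then $\lambda_j(\pi)=0$ for some $j\in K$, so $\bar\pi$ serves $j$. Since $\lambda_K(\pi)+\lambda_K(\bar\pi)\ge2|K|$, we may take $\phi=\bar\pi$.
\end{proof}

The next lemma links a new index at the expense of at most one other.

\begin{lemma}\label{lem:reroute}
Let $\cP$ be a linkage, let $U$ be a set of free vertices and let $\rho\in\{1,2\}$. Let $K\subseteq I$ contain exactly one unlinked index $t$. Assume the following.
\begin{enumerate}
\item[$(*)$] Whenever $\emptyset\ne K'\subseteq K$ and $U'\subseteq U$ are such that $|U\setminus U'|\le3|K\setminus K'|$ and $U'$ contains no short $i$-path with $i\in K'$, some index in $K'$ has a frame which consists of at most $\rho$ vertices of $U'$ and has at least $|K'|$ connectors.
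\end{enumerate}
Then there is a linkage $\cP'$ which links every index in $K$, by its old path or by a path on at most $\rho+1$ vertices, and for which one of the following holds.
\begin{enumerate}
\item[(a)] Outside $K$ it agrees with $\cP$, and at most one of its vertices lies outside $V(\cP)\cup U$.
\item[(b)] Outside $K$ it arises from $\cP$ by deleting one path, and $V(\cP')\subseteq V(\cP)\cup U$.
\end{enumerate}
\end{lemma}

\begin{proof}
All frames in this proof consist of at most $\rho$ vertices of $U$. Choose a longest sequence of distinct indices $i_1,\dots,i_p\in K$ for which there are frames $\phi_\alpha$ for $i_\alpha$ and connectors $x_\alpha\in\Gamma(\phi_\alpha)$ such that, for every $\alpha$,
\begin{itemize}
\item $\phi_\alpha$ avoids $\phi_\beta$ and $x_\beta$ for all $\beta<\alpha$, and
\item $x_\alpha$ lies on no $P_j$ with $j\in K\setminus\{i_1,\dots,i_{\alpha-1}\}$.
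\end{itemize}

Suppose first that $t=i_\alpha$ for some $\alpha$. Link $t$ by $\phi_\alpha$ and $x_\alpha$. If $x_\alpha$ lies on $P_{i_\beta}$ with $\beta<\alpha$, replace this path by the one formed by $\phi_\beta$ and $x_\beta$, and continue in the same way with $x_\beta$. This ends with a connector which is free in $\cP$ or lies on some $P_j$ with $j\notin K$. In the latter case delete $P_j$. The frames used are disjoint and avoid the last connector, and no two of the connectors used lie on the same old path. So we obtain a linkage satisfying (a) or~(b).

Now suppose that $t\in K^*:=K\setminus\{i_1,\dots,i_p\}$. Let $U^*$ be obtained from $U$ by removing all the $\phi_\alpha$ and $x_\alpha$, so that $|U\setminus U^*|\le3p$. By maximality, every frame in $U^*$ for an index in $K^*$ has all its connectors in $\bigcup_{j\in K^*}P_j$. In particular, $U^*$ contains no short $i$-path with $i\in K^*$. Apply $(*)$ repeatedly, starting with $K^*$ and $U^*$ and each time removing the index and the frame obtained. This gives disjoint frames for all the indices in $K^*$, with at least $|K^*|,|K^*|-1,\dots,1$ connectors respectively. Taking these frames in reverse order, we can choose distinct connectors greedily. The resulting paths avoid every $P_j$ with $j\notin K^*$, and so (a) holds.
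\end{proof}

The remaining three lemmas of this section are needed only for Theorem~\ref{thm:main}(ii). The first gives an almost complete linkage which leaves many free vertices in every side.

\begin{lemma}\label{lem:almost}
Let $0<\eps,\eta<1$, let $n$ be large in terms of $\eps$ and $\eta$, and suppose that $(7/2+\eps)k\le n\le9k$. Then there is a linkage with at most $\eta n$ unlinked indices such that every side contains at least $\eps n/4000$ free vertices.
\end{lemma}

\begin{proof}
Fix integers $\tau\ge3$ and $N\ge2\tau+2$, depending only on $\eta$, such that $2/\tau+(\tau+1)/N\le\eta$. Put $\mu:=\lfloor k/(N\tau)\rfloor$ and $p:=\tau\mu=k/N-O(1)$. Then
\begin{equation}\label{eq:block}
(5/2+\eps)p\le m/N\le 8p+O(1).
\end{equation}
Call the following $O(n^3)$ sets \emph{tracked}: $R$, the sides, the sets $R\setminus(A_i\cup B_i)$, the sets $\Gamma(\phi)$, the unions of a side with a set $\Gamma(\phi)$, the set $I$, and the sets $\{j\in I:v\notin A_j\}$ and $\{j\in I:v\notin B_j\}$ for $v\in R$. Split $R$ into \emph{blocks} $R_1,\dots,R_N$ and $I$ into $I_1,\dots,I_N$ by assigning every element independently and uniformly at random. By Hoeffding's inequality we may fix an outcome in which every tracked set $Z$ has $|Z|/N\pm n^{2/3}$ elements in each of the relevant $N$ parts. Lemma~\ref{lem:count} then gives
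\begin{equation}\label{eq:scaled}
|\Gamma(\phi)|\ge N\lambda_J(\phi)-o(n)\quad\text{for every frame $\phi$ and every $J\subseteq I_\sigma$}.
\end{equation}
Discard $o(n)$ indices to ensure that $|I_\sigma|\le p$ for all $\sigma$.

We link most of $I_\sigma$ in stage $\sigma$, for $\sigma=\tau+2,\dots,N$. In this stage $R_\sigma,\dots,R_{\sigma-\tau+1}$ are the \emph{young} blocks, $R_{\sigma-\tau}$ is the \emph{middle} block and $R_{\sigma-\tau-1}$ is the \emph{old} block. No other block is touched. The stage will use at most $\mu$ vertices of each young block. In the middle block it will use at most $\lceil p/2\rceil$ vertices and set aside at most $\eps p/4$ more. A vertex is \emph{available} if it has been neither used nor set aside.

At the start of the stage at most $\tau\mu=p$ vertices of the middle block have been used. By \eqref{eq:sides} and \eqref{eq:block}, every side has at least $p/4$ available vertices there. Selecting each available vertex of this block with probability $\eps/40$, we find a set of at most $\eps p/4$ of them which contains at least $\eps p/200$ vertices of every side. Set these aside for good.

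By \eqref{eq:block}, the old block has at least $p+\eps p/2$ available vertices. As long as one of them lies in $X_i$ for an unlinked $i\in I_\sigma$, link $i$ by this vertex. Let $J$ be the set of indices in $I_\sigma$ which are still unlinked after this, and put $\ell:=|J|$.

We link the indices in $J$ one at a time until at most $2\mu$ remain. Let $K\subseteq J$ be the set of those which remain at some point, and suppose that $\beta:=|K|>2\mu$. Define $a$ by $(a+2)\mu<\beta\le(a+3)\mu$. Let $U_1$, $U_2$ and $U_3$ be the sets of available vertices in the young block $R_{\sigma-a}$, the middle block and the old block respectively.

\medskip\noindent\textbf{Claim.} \emph{For some $i\in K$ there is an $i$-path in $U_1\cup U_2\cup U_3$ which has at most one vertex in each of these sets, and none in $U_2$ if $\beta\le\ell/2$.}\medskip

Using such a path at every step respects the bounds promised above. In the end at most $(\tau+1)p+2\mu N+o(n)\le\eta n$ indices are unlinked. Moreover, at least $(N/2)\eps p/200\ge\eps n/4000$ vertices of each side have been set aside. So it suffices to prove the claim.

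Suppose that the claim fails. At most $(a+1)\mu<\beta-\mu$ vertices of $R_{\sigma-a}$ have been used. Hence $U_1$ meets every tracked subset of $R$ of size at least $N(\beta-\mu/2)$. In particular $U_1$ meets every side, and by \eqref{eq:scaled}
\begin{equation}\label{eq:young}
U_1\cap\Gamma(\phi)\ne\emptyset\quad\text{whenever }\lambda_J(\phi)\ge\beta.
\end{equation}
For $i\in K$ the set $X_i$ avoids $U_1$, and so $|R\setminus(A_i\cup B_i)|<|X_i|<N\beta$. At most $p-\beta$ indices have been linked in this stage, so $|U_3|\ge\beta+\eps p/2$. Thus we can pick $z\in U_3$ lying in $A_i\cup B_i$ for some $i\in K$. Put
\[
K_A:=\{i\in K:z\in A_i\},\quad K_B:=\{i\in K:z\in B_i\},\quad
B:=\bigcup_{i\in K_A}B_i,\quad A:=\bigcup_{i\in K_B}A_i.
\]
As a left or right frame for an index in $K$, the vertex $z$ has no connector in $U_1$. So Lemma~\ref{lem:choice}(i) and \eqref{eq:young} show that $\beta>\ell/2$ and that $K_A$ and $K_B$ are nonempty. Consequently $U_2$ avoids $X_i$ for all $i\in K$. Also $U_2$ avoids $A\cup B$, since otherwise Lemma~\ref{lem:choice}(ii) and \eqref{eq:young} would give a path as in the claim.

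Choose $y\in U_1\cap B$ and $y'\in U_1\cap A$, with $y=y'$ if possible. For each $j\in J$ we have $z\notin X_j$, and so
\[
\lambda_j(z,y)+\lambda_j(y',z)=[z\notin B_j]+[y\notin A_j]+[y'\notin B_j]+[z\notin A_j]\ge1.
\]
Suppose that equality holds for some $j\in K$. Then $j\in K_A\cup K_B$, $y\in A_j$ and $y'\in B_j$. So $y$ or $y'$ lies in $A\cap B$, and our choice gives $y=y'\in X_j\cap U_1$, which is impossible. Hence $\lambda_J(z,y)+\lambda_J(y',z)\ge\ell+\beta$. By symmetry we may assume that $\lambda_J(z,y)\ge(\ell+\beta)/2$.

Take $i\in K_A$ with $y\in B_i$. The set $N^+(z)\cap B_i$ avoids $U_1$, so it has fewer than $N\beta$ vertices. With \eqref{eq:scaled} this gives
\[
|B_i\cup\Gamma(z,y)|\ge m/2+N(\ell+\beta)/2-N\beta-o(n).
\]
Thus $B_i\cup\Gamma(z,y)$ has at least $(5/4+\eps/2)p+(\ell-\beta)/2-o(n)$ vertices in the middle block. At most $p+\eps p/4+\ell-\beta$ vertices of that block are unavailable, and $\ell-\beta<p/2$. So there is a vertex $x\in U_2\cap(B_i\cup\Gamma(z,y))$. As $U_2$ avoids $B$, we have $x\in\Gamma(z,y)$. Then $zxy$ is an $i$-path as in the claim, a contradiction.
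\end{proof}

To complete such a linkage we keep alternative paths in reserve, an idea taken from~\cite{KO}. We save space by letting many indices share each of them. Fix a positive integer $M$. A \emph{state} is a linkage together with a family of disjoint \emph{spare} paths on free vertices. Each spare path is assigned to $M$ indices $i$ for which it is an $i$-path, and no index has two spare paths. Given a state, let $K$ be the set of indices in $I$ without a spare path. A pair is \emph{popular} if it serves at least $3M$ indices in $K$. The state is \emph{improvable} if
\begin{enumerate}
\item[(S1)] some unlinked index $i$ has an $i$-path on free vertices, or
\item[(S2)] some path on free vertices avoids the spare paths and is an $i$-path for at least $M$ indices $i\in K$.
\end{enumerate}
Note that (S1) holds if an index outside $K$ is unlinked.

Suppose that an unlinked index $i$ is served by a pair $\pi$ of free vertices outside the spare paths, and that $\pi$ has a connector $x$ on $P_j$. Then we may delete $P_j$ and link $i$ by $\pi$ and $x$. We call this an \emph{exchange}.

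\begin{lemma}\label{lem:local}
Suppose that an unlinked index $t$ is served by $18$ disjoint popular pairs of free vertices outside the spare paths. Then at most two exchanges lead to an improvable state.
\end{lemma}

\begin{proof}
Suppose not. Then $t\in K$, and $X_t$ has no free vertex. Also, each vertex of the given pairs lies in $X_j$ for fewer than $M$ indices $j\in K$. Write $h_j(\pi):=|\Gamma(\pi)\cap P_j|$.

Let $\pi$ be one of the given pairs. Since (S1) fails, $\pi$ is not an edge and has no free connector. It has no connector on a path $P_j$ with $j\notin K$ either, as one exchange would then give (S1). So by Lemma~\ref{lem:count},
\begin{equation}\label{eq:hits}
\sum_{j\in K}h_j(\pi)\ge\sum_{j\in K}\lambda_j(\pi).
\end{equation}
Two of the given pairs cannot have distinct connectors on the same path $P_j$, because after an exchange using one pair the other would give (S2). So either only one pair has connectors on $P_j$, or each has at most one. It follows that
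\begin{equation}\label{eq:few}
\text{the sum of $h_j$ over any $r\ge3$ of the given pairs is at most $r$.}
\end{equation}

For each given pair $\pi$, more than $3M-2M=M$ indices $j\in K$ satisfy $\lambda_j(\pi)=2$. So if $\bar\pi$ serves fewer than $M$ indices in $K$, then $\lambda_K(\pi)>|K|$. By \eqref{eq:hits} and \eqref{eq:few} this happens for at most two pairs. Split $16$ of the other pairs into four groups of four.

Sum \eqref{eq:hits} over one group. Since $h_t=0$ and $\lambda_t=2$ on each pair, there is an $i\in K$ for which the sum $h$ of $h_i$ over the group exceeds that of $\lambda_i$. Here $1\le h\le4$ by \eqref{eq:few}, and $\lambda_i$ vanishes on at least $5-h$ pairs of the group. If $h=4$, then at least two of the pairs have a connector on $P_i$. So in all cases the $a$th group contains distinct pairs $\pi_a,\pi_a'$ such that, for some $i_a\in K$, the pair $\bar\pi_a$ serves $i_a$ and $\pi_a'$ has a connector on $P_{i_a}$. Thus an exchange using $\pi_a'$ makes $i_a$ unlinked.

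Let $\Pi:=\{\pi_a,\bar\pi_a:1\le a\le4\}$. We claim that \eqref{eq:hits} holds for all pairs in $\Pi$. Since (S2) fails, $\bar\pi_a$ is not an edge and has no free connector outside the spare paths. If it had a connector on a spare path or on some $P_j$ with $j\notin K$, then after making $i_a$ unlinked we would reach (S1) with at most one more exchange. So Lemma~\ref{lem:count} applies as before.

Next suppose that $\phi\in\{\pi_a,\bar\pi_a\}$ has a connector $x$ on $P_j$. At most two exchanges make $j$ unlinked: use $\phi$ if $\phi=\pi_a$, use $\pi_a'$ if $\phi=\bar\pi_a$ and $j=i_a$, and otherwise use $\pi_a'$ followed by $\phi$. Afterwards all vertices of the old path $P_j$ but one are free, and the exceptional vertex is $x$ unless $\phi$ is still free. This has two consequences for every $b\ne a$. First, $X_j$ avoids $\pi_b$, as otherwise (S1) would hold. Second, neither $\pi_b$ nor $\bar\pi_b$ has a connector $y\ne x$ on $P_j$. Indeed, otherwise this pair with $y$, or else $\phi$ with $x$, would give (S2).

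For $j\in K$ let $H_j$ and $\Lambda_j$ be the sums of $h_j$ and $\lambda_j$ over $\Pi$. The second consequence shows that $H_j\le8$. Moreover, $\Lambda_j$ is at least the number of vertices of $\pi_1,\dots,\pi_4$ outside $X_j$. So $H_j\le\Lambda_j$ if $X_j$ meets none of these four pairs. By the first consequence, $H_j\le6\le\Lambda_j$ if $X_j$ meets exactly one of them, and $H_j=0$ if it meets more. Finally, $H_t=0<\Lambda_t$. This contradicts the sum of \eqref{eq:hits} over $\Pi$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every $0<\gamma<1$ there is an $\eta\in(0,1)$ such that the following holds when $n$ is large in terms of $\gamma$. If some linkage has at most $\eta n$ unlinked indices and leaves at least $\gamma n$ free vertices in every side, then there is a complete linkage.
\end{lemma}

\begin{proof}
Put $M:=\lceil240/\gamma^2\rceil$, $M':=9M/\gamma^2$ and $\eta:=\gamma^2/(20(36+3M'))$. Start with the given linkage and no spare paths, and let $U_0$ be its set of free vertices. We modify the state in steps until the linkage is complete. Each step either adds a spare path and keeps the size of the linkage, or enlarges the linkage and discards at most three spare paths. A step of the second kind ends a \emph{phase}. There are at most $\eta n$ phases, and never more than $n/M$ spare paths. So at most $n/M+4\eta n$ steps are ever begun.

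Call an index in the current set $K$ \emph{typical} if it is served by at least $\gamma^2n^2/2$ popular pairs in $U_0$, and \emph{atypical} otherwise. Every index is served by at least $\gamma^2n^2-n$ pairs in $U_0$. So an atypical index is served by at least $\gamma^2n^2/3$ unpopular pairs. During a phase $K$ only shrinks. Thus, from the moment a pair is unpopular until the phase ends, it serves fewer than $3M$ indices of $K$ in total. By double counting, at most $M'$ indices are atypical at some time during a given phase.

Each step will give new paths to at most three indices other than atypical ones. Let $U$ be the set of vertices in $U_0$ which are currently free and on no spare path. Then at all times
\begin{equation}\label{eq:used}
|U_0\setminus U|\le3\bigl(3(n/M+4\eta n)+M'\eta n+n/M\bigr)\le\gamma^2n/10.
\end{equation}

To carry out a step, pick an unlinked index $t$. If $t$ is atypical, apply Lemma~\ref{lem:reroute} with $\rho=2$ to $U$ and the set consisting of $t$ and the linked atypical indices. This set has size at most $M'$, while by \eqref{eq:used} every side has more than $3M'$ vertices in $U$. So $(*)$ follows from Lemmas~\ref{lem:choice}(ii) and~\ref{lem:count}. In outcome (a) the linkage has grown, and we end the step by discarding the spare path it meets, if there is one. In outcome (b) we replace $t$ by the index whose path was deleted.

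We may now assume that $t$ has a spare path or is typical. In the first case the state is improvable. In the second, \eqref{eq:used} shows that $t$ is served by at least $\gamma^2n^2/4$ popular pairs in $U$. These include $18$ disjoint ones, so by Lemma~\ref{lem:local} at most two exchanges make the state improvable. If (S1) holds, add the path it provides to the linkage and discard the spare paths which meet it. Otherwise make the path provided by (S2) a spare path for $M$ indices in $K$. This completes the step.
\end{proof}

\section{Proof of Theorem~\ref{thm:extend}}

Let $C$ be a longest $S$-cycle and suppose that $H:=D-V(C)$ has $h\ge1$ vertices. Let $E$ be the edge set of $C$ and let $E_i$ be that of $s_iCs_{i+1}$. For $a\in E$ write $a^-$ for its tail and $a^+$ for its head. We write $a<b$ if $a$ and $b$ lie in the same set $E_i$ and $a$ precedes $b$ on $s_iCs_{i+1}$. For $x\in H$ put
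\[
T(x):=\{a\in E:a^-x\in E(D)\},\qquad F(x):=\{a\in E:xa^+\in E(D)\}.
\]
Let $T$ consist of the edges lying in $T(x)$ for at least two vertices $x$, and define $F$ likewise. Put $T_i:=T\cap E_i$ and $F_i:=F\cap E_i$. For $a,b\in E$ write $a\to b$ if $a^-b^+\in E(D)$ or $a^-=b^+$. Finally, let $g:=n-h-1-\delta^0(D)$.

The next lemma adapts Lemmas~6, 8, 11 and~13 of~\cite{KOY}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] $T$ and $F$ are disjoint, $g\ge0$ and $|T|,|F|\ge g+k$.
\item[(ii)] For every $e\in T$ there are at most $g$ edges $a\in E$ with $a\not\to e$.
\item[(iii)] There are no $e\in T$ and $f\in F$ with $e<f$.
\item[(iv)] For all $e_1,e_2\in T$ and $f_1,f_2\in F$ there are two disjoint paths in $H$, the $j$th of which runs from an outneighbour of $e_j^-$ to an inneighbour of $f_j^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H$ contains a path from $x$ to $y$, where possibly $x=y$. This path cannot be inserted into $C$, so $T(x)\cap F(y)=\emptyset$. By \eqref{eq:deg},
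\begin{equation}\label{eq:H}
d_H^-(x)+d_H^+(y)\ge h+k-2+|E\setminus(T(x)\cup F(y))|\ge h+1.
\end{equation}
Hence $H$ also contains a path from $y$ to $x$, and so there are no edges between distinct strong components of $H$. Now \eqref{eq:H} with $x=y$ shows that every strong component has more than $h/2$ vertices. Thus $H$ is strongly connected. Consequently $T(x)\cap F(y)=\emptyset$ and \eqref{eq:H} hold for all $x,y\in H$, and $T\cap F=\emptyset$.

It follows that for every $a\in E$, either $a^-$ has no outneighbour in $H$ or $a^+$ has no inneighbour in $H$. This gives $g\ge0$ and (ii). Each of the sets $T(x)$ and $F(x)$ has size at least $d:=\delta^0(D)-h+1$. By \eqref{eq:deg} we have $d\ge g+k$, and so
\begin{equation}\label{eq:E}
|E|=d+g+h\le2d+h-k.
\end{equation}
If $|T|<d$, then $|\bigcup_xT(x)|\ge|T|+h(d-|T|)\ge d+h-1$. As this union avoids each $F(y)$, this contradicts \eqref{eq:E}. So $|T|\ge d$, and similarly $|F|\ge d$. This proves~(i).

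For (iii), take $e<f$ with $e\in T$ and $f\in F$ as close together as possible. The edges between them avoid $T\cup F$, so by \eqref{eq:E} there are at most $h-k$ of them. Thus $e^+Cf^-$ has fewer than $h$ vertices. Choose distinct $x,y\in H$ with $e\in T(x)$ and $f\in F(y)$. By \eqref{eq:H} and Theorem~\ref{thm:OL}, $H$ has a Hamilton path from $x$ to $y$. Substituting it for $e^+Cf^-$ gives a longer $S$-cycle, a contradiction.

For (iv), colour the vertices of $H$ independently and uniformly with the colours $1$ and $2$. We want vertices $x_j,y_j$ of colour $j$ with $e_j\in T(x_j)$ and $f_j\in F(y_j)$. Each of these four requirements fails with probability at most $1/4$, and two fail together if only one colour occurs. So some colouring meets all four. If $e_j\in T(y_j)$, replace $x_j$ by $y_j$. Otherwise $e_j\notin T(y_j)\cup F(x_j)$. Then by \eqref{eq:H} either $x_jy_j$ is an edge or $H$ has at least $k+1\ge4$ paths of length two from $x_j$ to $y_j$. So the two paths can be chosen greedily.
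\end{proof}

We rearrange $C$ in two ways. By a \emph{link} $(a,b)$ we mean a connection from $a^-$ to $b^+$. Let $a<b$, and note that $a^+Cb^-$ avoids $S$.
\begin{itemize}
\item If $c\in E$ is not an edge of $a^-Cb^+$, we can \emph{move} $a^+Cb^-$ to between $c^-$ and $c^+$. This needs the links $(a,b)$, $(c,a)$ and $(b,c)$.
\item If $c<c'$ and the paths $a^-Cb^+$ and $c^-C(c')^+$ share no edge, we can \emph{swap} their interiors. This needs the links $(a,c)$, $(c,a)$, $(b,c')$ and $(c',b)$.
\end{itemize}
Each of these links has distinct ends, so it is an edge of $D$ whenever the corresponding relation $\to$ holds. By Lemma~\ref{lem:basic}(iv), one or two links in $T\times F$ can be routed through $H$. If all the other links are edges, we obtain a longer $S$-cycle. This gives the following lemma, whose first part is the crossing argument of \cite[Section~4]{KOY}.

\begin{lemma}\label{lem:moves}
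\leavevmode
\begin{enumerate}
\item[(i)] There are no $f<f'$ in $F$ and $e<e'$ in $T$ with $f\to e$ and $f'\to e'$.
\item[(ii)] If $e<e'$ in $T$, then $e\not\to e'$.
\item[(iii)] Let $f\in F_i$, $b\in T_i$ and $e<e'$ in $T_j$, where $j\ne i$. If $f\to e$, then $b\not\to e'$ or $e'\not\to b$.
\item[(iv)] Let $f\in F_i$, $b\in T_i$ and $e\in T_j$, where $j\ne i$. If $f\to b$, then $b\not\to e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), the edges of $F_i$ precede those of $T_i$ for every $i$. So a counterexample would allow the following rearrangement. For (i), swap the segment between $f$ and $f'$ with that between $e$ and $e'$. For (ii), Lemma~\ref{lem:basic}(i) and~(ii) give an $f\in F$ with $f\to e$, and we move the segment between $e$ and $e'$ into $f$. For (iii), swap the segment between $f$ and $b$ with that between $e$ and $e'$. For (iv), move the segment between $f$ and $b$ into $e$.
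\end{proof}

Reversing all edges of $D$ and the order of $S$ interchanges $T$ and $F$, so we may assume that $|T|\ge|F|$. Call $(f,e)\in F\times T$ an \emph{arrow} if $f\to e$, and let $\alpha$ be the number of arrows. Call a set $\{e,e'\}$ of two edges in $T$ \emph{bad} if $e\not\to e'$ or $e'\not\to e$, and let $\nu$ be the number of bad sets. Summing Lemma~\ref{lem:basic}(ii) over $T$ gives $|T||F|-\alpha+\nu\le g|T|$. Hence
\begin{equation}\label{eq:lower}
\alpha-\nu\ge|T|(|F|-g)\ge k|T|.
\end{equation}

Let $\kappa\ge1$ be the number of nonempty sets $T_j$, and let $e_j$ be the first edge of each such set. Let $Q_i$ be the set of those $e'\in T$ for which there is an arrow $(f,e)$ with $f\in F_i$ and $e<e'$. No $e_j$ lies in $Q_i$, so $|Q_i|\le|T|-\kappa$.

For each $f\in F$ and each $j$, mark the arrow $(f,e)$ with $e\in T_j$ earliest, if there is one. An unmarked arrow starting in $F_i$ ends in $Q_i$. By Lemma~\ref{lem:moves}(i), no two of these have the same end. Therefore
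\begin{equation}\label{eq:arrows}
\alpha\le\kappa|F|+\sum_{i=1}^k|Q_i|.
\end{equation}
If $T_i\ne\emptyset$ and $e'\in Q_i$, then $\{e_i,e'\}$ is bad by Lemma~\ref{lem:moves}(ii) or~(iii). These bad sets are all distinct, so
\begin{equation}\label{eq:bad}
\nu\ge\sum_{i:\,T_i\ne\emptyset}|Q_i|.
\end{equation}
Together, \eqref{eq:lower}--\eqref{eq:bad} give
\[
k|T|\le\kappa|F|+(k-\kappa)(|T|-\kappa)\le k|T|-\kappa(k-\kappa).
\]
So $\kappa=k$, and equality holds in \eqref{eq:arrows} and \eqref{eq:bad}. This means that every $f\in F$ sends an arrow to every $T_j$, and that every bad set has the form $\{e_i,e'\}$ with $e'\in Q_i$.

Choose $i$ with $F_i\ne\emptyset$. We claim that $f\to e_i$ for some $f\in F_i$. This is immediate if $|T_i|=1$. Otherwise let $e'$ be the second edge of $T_i$. Then $\{e_i,e'\}$ is bad by Lemma~\ref{lem:moves}(ii), so $e'\in Q_i$ and the claim follows. Now Lemma~\ref{lem:moves}(iv) shows that $\{e_i,e_j\}$ is bad for any $j\ne i$. But this set is not of the above form. This contradiction proves Theorem~\ref{thm:extend}.\qed

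\section{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:extend} it suffices to find a complete linkage.

\medskip\noindent\textbf{Case 1.} $n\ge9k$.\smallskip

\noindent Here $m\ge8k$. Choose a linkage $\cP=(P_i)_{i\in L}$ with $|L|$ maximum. Subject to this, let the number $r$ of long paths be minimum, and subject to both let $q:=|V(\cP)|$ be minimum. Suppose that some index $t$ is unlinked. Let $W$ be the set of free vertices, and put
\[
J:=\{i\in L\cup\{t\}:X_i\cap W=\emptyset\},\qquad \ell:=|J|,\qquad c:=|L\setminus J|.
\]
Then $t\in J$ and $c+\ell\le k$. For each $i\in L\setminus J$ choose $y_i\in X_i\cap W$. Since $y_i$ could replace $P_i$, we have $|P_i|=1$. Hence $q\le c+2\ell+r$. Let $U$ be obtained from $W$ by removing all the $y_i$.

If $r\ge\ell/2$, let $\rho:=1$ and let $K$ consist of the $\ell-r$ indices in $J$ which do not have a long path. If $r<\ell/2$, let $\rho:=2$ and $K:=J$. In both cases $2r+3|K|\le4\ell$.

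We verify condition $(*)$ of Lemma~\ref{lem:reroute}. Let $K'$ and $U'$ be as in $(*)$ and let $i\in K'$. Suppose first that $|K'|\le\ell/2$. The sets $A_i\cap W$ and $B_i\cap W$ are disjoint, so by \eqref{eq:sides}
\[
|(A_i\cup B_i)\cap U'|\ge m+2-2q-c-3|K|\ge m+2-3c-8\ell>0.
\]
Lemmas~\ref{lem:choice}(i) and~\ref{lem:count} now give the required frame. Suppose next that $|K'|>\ell/2$. Then $r<\ell/2$, $\rho=2$ and
\[
|R\setminus U'|\le q+c+3\ell/2\le2c+4\ell\le4k\le m/2.
\]
So $U'$ meets both $A_i$ and $B_i$, and Lemma~\ref{lem:choice}(ii) gives a pair $\phi$ in $U'$ which serves an index in $K'$ and has $\lambda_{K'}(\phi)\ge|K'|$. It is not an edge, since $U'$ contains no short path for that index. By Lemma~\ref{lem:count} it is the required frame.

Let $\cP'$ be the linkage given by Lemma~\ref{lem:reroute}. As $|L|$ is maximum, outcome~(b) occurs. Let $j\notin K$ be the index whose path was deleted. Then $j\in J$, since otherwise we could add $y_j$ to $\cP'$. So $K\ne J$, which means that $\rho=1$ and that $P_j$ is long. Thus $\cP'$ has as many paths as $\cP$ but fewer long ones, a contradiction.

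\medskip\noindent\textbf{Case 2.} $(7/2+\eps)k\le n<9k$ \emph{and} $n\ge n_0$.\smallskip

\noindent We may assume that $\eps<1$. Let $\eta$ be given by Lemma~\ref{lem:complete} for $\gamma:=\eps/4000$. If $n_0$ is large enough, then Lemma~\ref{lem:almost} provides a linkage satisfying the hypothesis of Lemma~\ref{lem:complete}. So there is a complete linkage.\qed

\end{document}
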